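\documentclass{amsart}
\usepackage{amssymb,enumerate}

\title{Largest Shattered Families of Partial Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{abstract}
Two partial orders on $\{1,\dots,n\}$ are compatible if they have a common linear extension.
A family of partial orders is shattered by total orders (resp., by partial orders) if each of its subfamilies consists of exactly those members that are incompatible with some total order (resp., partial order).
Duan, Ouyang and Wang conjectured that the largest such families have $\Theta(n\log n)$ members in the first case and $\lfloor n^2/4\rfloor$ members in the second.
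We disprove both conjectures.
The first maximum is linear in $n$: it lies between $9n/4-O(1)$ and $4.35\,n$, whereas the previous bounds were $2(n-3)$ and $n\log_2 n$.
The second maximum is $n^2/4+\Theta(n)$, and it exceeds the conjectured value for every $n\ge4$.
We also show that, for $n\le m\le n^2$, the largest number of classes into which $m$ partial orders can split the total orders is $(\Theta(m/n))^n$.
\end{abstract}

\maketitle

This paper is about two VC-dimensions that arise from the compatibility of orders.
Let $n\ge2$ and $[n]:=\{1,\dots,n\}$.
We identify a partial order $P$ on $[n]$ with the set of pairs $(a,b)$ such that $a$ is strictly below $b$.
Two partial orders $P$ and $Q$ are \emph{compatible} if some partial order contains both or, equivalently, if the digraph $([n],P\cup Q)$ is acyclic.
In particular, a total order is compatible with $P$ iff it is a linear extension of~$P$.

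Let $\cS$ be a family of partial orders on $[n]$.
The \emph{trace} of a partial order $Q$ on $\cS$ is the set of members of $\cS$ that are incompatible with~$Q$.
The family $\cS$ is \emph{shattered by total orders} (resp., \emph{by partial orders}) if every subfamily of $\cS$ is the trace of a total order (resp., of a partial order) on~$[n]$.
For example, $\{(1,2)\}$ and $\{(2,3)\}$ form a family that is shattered by total orders, because $123$, $213$, $132$ and $321$ have four different traces on it.
Let $\delta_T(n)$ be the largest cardinality of a family shattered by total orders, and $\delta_P(n)$ that of a family shattered by partial orders.
These are VC-dimensions in the sense of Vapnik and Chervonenkis~\cite{VC}.

Both quantities were introduced by Duan, Ouyang and Wang~\cite{DOW}, who denote them by $\mathrm{VC}_{\mathcal F}(\mathcal G)$ and $\mathrm{VC}_{\mathcal F}(\mathcal F)$, respectively.
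They proved that
\[
2(n-3)\le\delta_T(n)\le n\log_2 n,
\]
and conjectured that $\delta_T(n)=\Theta(n\log n)$.
They also proved that, for $n\ge4$, the largest family of \emph{total} orders that is shattered by partial orders has $\lfloor n^2/4\rfloor$ members.
Together with a count of all partial orders, this gives
\[
\lfloor n^2/4\rfloor\le\delta_P(n)\le(1+o(1))\,n^2/4,
\]
and they conjectured that $\delta_P(n)=\lfloor n^2/4\rfloor$.
We know of no later progress on either problem.

Both conjectures turn out to be false, in opposite directions.
We determine the order of growth of $\delta_T(n)$, and that of the difference $\delta_P(n)-n^2/4$.
Our argument for total orders applies to families of any size, shattered or not.
To state its outcome, let $\Tr(\cS)$ be the set of traces of total orders on $\cS$, and let $\tau(n,m)$ be the maximum of $|\Tr(\cS)|$ over all families $\cS$ of at most $m$ partial orders on~$[n]$.

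\medbreak
The result of Section~\ref{sec:total} is:
\begin{theorem}\label{thm:total}
We have $\delta_T(n)=\Theta(n)$. More precisely:
\begin{enumerate}[(i)]
\item For every $n\ge2$,
\[
\delta_T(n)\le\frac{\log(3+2\sqrt2)}{\log(3/2)}\,(n-1)<4.35\,(n-1).
\]
\item For every $n\ge22$, $\delta_T(n)\ge 9\lfloor (n-18)/4\rfloor$.
\item Whenever $n\le m\le n^2$,
\[
\Bigl(\frac{m}{en}\Bigr)^{n}\le\tau(n,m)\le\Bigl(\frac{6em}{n}\Bigr)^{n}.
\]
\end{enumerate}
\end{theorem}
\noindent
For the upper bounds, we select one reversed pair from each member of a trace and consider the digraph formed by these pairs.
The device of selecting one pair per member of a family appears in the critical selection graphs of Balandraud, Queyranne and Tardella~\cite{BQT}, and again in~\cite{DOW}; in both papers the resulting graph is shown to be triangle-free.
We instead select pairs that are reversed by the largest possible distance, and show that the trace can then be recovered from the differences between out-degrees and in-degrees.
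This step is an elementary form of the correspondence between regions of tropical arrangements and points of Minkowski sums (see, e.g., \cite{GV,MRZ}), and it parallels the count of zero-patterns of polynomials by R\'onyai, Babai and Ganapathy~\cite{RBG}.
The construction in part~\textit{(ii)} uses a bounded number of shared reference elements, as does the lower bound $2(n-3)$ of~\cite{DOW}.
There, each of the other elements supports two orders; here, each group of four supports nine.

\medbreak
The result of Section~\ref{sec:partial} is:
\begin{theorem}\label{thm:partial}
\begin{enumerate}[(i)]
\item For every $n\ge4$,
\[
\delta_P(n)\ge\lfloor n^2/4\rfloor+\lceil n/2\rceil-1.
\]
\item We have $\delta_P(n)=n^2/4+\Theta(n)$. More precisely, for $n\ge4$,
\[
\frac n2-1\le\delta_P(n)-\frac{n^2}4\le\frac{3n}2+O(\log n).
\]
\end{enumerate}
\end{theorem}
\noindent
The value $\lfloor n^2/4\rfloor$ comes from splitting $[n]$ into two halves $X$ and $Y$, and deciding independently for each $x\in X$ and $y\in Y$ whether $x$ is below~$y$.
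To obtain the extra linear term, we let all but one of the elements of $X$ also choose whether to lie below or above~$Y$.
A three-element chain then detects a prescribed relation whichever side has been chosen, and one more partial order detects the side.
The upper bound in part~\textit{(ii)} is the counting bound of~\cite{DOW}, applied with the enumeration of Kleitman and Rothschild~\cite{KR}.

\section{Families Shattered by Total Orders}\label{sec:total}
We begin with the upper bounds in Theorem~\ref{thm:total}, and turn to the constructions afterwards.

Fix a family $\cS$ of partial orders on $[n]$.
The empty order belongs to no trace, so it does not affect $\Tr(\cS)$ and does not occur in any shattered family.
We may therefore assume that every $P\in\cS$ is nonempty, and define
\[
f_P(z):=\max_{(a,b)\in P}(z_a-z_b)\qquad\text{for } z\in\R^n.
\]
For each $\cI\in\Tr(\cS)$ fix a total order with trace $\cI$, and let $z^{\cI}\in\R^n$ be its vector of positions: $z^{\cI}_a=k$ if $a$ is the $k$-th smallest element.
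This total order is incompatible with $P$ iff $z^{\cI}_a>z^{\cI}_b$ for some $(a,b)\in P$.
As the coordinates of $z^{\cI}$ are distinct,
\begin{equation}\label{eq:signs}
f_P(z^{\cI})>0\quad\text{for } P\in\cI,
\qquad\text{and}\qquad
f_P(z^{\cI})<0\quad\text{for } P\in\cS\setminus\cI.
\end{equation}

For each $P\in\cI$ select one pair $(a^{\cI}_P,b^{\cI}_P)\in P$ that attains the maximum in $f_P(z^{\cI})$.
These $|\cI|$ pairs, counted with multiplicity, are the arcs of the \emph{selection digraph} of~$\cI$.
Its \emph{score vector} lists the out-degree minus the in-degree of each vertex:
\[
s(\cI):=\sum_{P\in\cI}\bigl(\mathbf e_{a^{\cI}_P}-\mathbf e_{b^{\cI}_P}\bigr)\in\Z^n,
\]
where $\mathbf e_1,\dots,\mathbf e_n$ are the unit vectors.
The coordinates of $s(\cI)$ sum to zero, and $\|s(\cI)\|_1\le2|\cI|$.

\begin{lemma}\label{lem:injective}
Distinct members of $\Tr(\cS)$ have distinct score vectors.
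\end{lemma}
\begin{proof}
Let $\cI,\cJ\in\Tr(\cS)$ satisfy $s(\cI)=s(\cJ)$, and put $z:=z^{\cI}$.
The pairs selected for $\cI$ attain the maxima at $z$, while each pair selected for $\cJ$ at least belongs to the order from which it was selected.
Hence
\[
\sum_{P\in\cI}f_P(z)=\langle s(\cI),z\rangle=\langle s(\cJ),z\rangle\le\sum_{P\in\cJ}f_P(z).
\]
Cancelling the terms with $P\in\cI\cap\cJ$ leaves
\[
\sum_{P\in\cI\setminus\cJ}f_P(z)\le\sum_{P\in\cJ\setminus\cI}f_P(z).
\]
By~\eqref{eq:signs}, every term on the left is positive and every term on the right is negative.
Both sums are therefore empty, which means that $\cI=\cJ$.
\end{proof}

\begin{corollary}\label{cor:weighted}
For every family $\cS$ of partial orders on $[n]$ and every $0<t<1$,
\[
\sum_{\cI\in\Tr(\cS)}t^{2|\cI|}\le\Bigl(\frac{1+t}{1-t}\Bigr)^{n-1}.
\]
\end{corollary}
\begin{proof}
Let $s'(\cI)\in\Z^{n-1}$ consist of the first $n-1$ coordinates of $s(\cI)$.
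It determines $s(\cI)$, whose coordinates sum to zero, so by Lemma~\ref{lem:injective} the map $s'$ is injective.
Since $\|s'(\cI)\|_1\le2|\cI|$,
\[
\sum_{\cI\in\Tr(\cS)}t^{2|\cI|}
\le\sum_{w\in\Z^{n-1}}t^{\|w\|_1}
=\Bigl(\sum_{k\in\Z}t^{|k|}\Bigr)^{n-1}
=\Bigl(\frac{1+t}{1-t}\Bigr)^{n-1}.\qedhere
\]
\end{proof}

If $\cS$ is shattered by total orders, then the sum in Corollary~\ref{cor:weighted} equals $(1+t^2)^{|\cS|}$.
Taking $t=1/\sqrt2$ gives
\[
(3/2)^{|\cS|}\le(3+2\sqrt2)^{n-1}.
\]
As $\log(3+2\sqrt2)/\log(3/2)=4.347\ldots$, this proves part~\textit{(i)} of Theorem~\ref{thm:total}.
Part~\textit{(iii)} rests on the same injection.

\begin{lemma}\label{lem:shatter}
If $n\le m\le n^2$, then $(m/(en))^n\le\tau(n,m)\le(6em/n)^n$.
\end{lemma}
\begin{proof}
If $|\cS|\le m$, then every score vector has $\ell_1$-norm at most $2m$.
Such a vector is specified by $n$ signs and by $n$ nonnegative integers whose sum is at most $2m$.
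Lemma~\ref{lem:injective} and $n\le m$ thus give
\[
|\Tr(\cS)|\le2^n\binom{2m+n}{n}\le\Bigl(\frac{2e(2m+n)}{n}\Bigr)^n\le\Bigl(\frac{6em}{n}\Bigr)^n.
\]

For the lower bound let $q:=\lceil n^2/(2m)\rceil$.
Since $n^2/(2m)\ge1/2$, we have $q\le n^2/m\le n$.
Partition $[n]$ into $q$ blocks whose sizes $n_1,\dots,n_q$ differ by at most one, so that $n_j-1\le n/q$ for all~$j$.
Let $\cS$ consist of the orders $\{(a,b)\}$, where $a<b$ are integers in the same block.
Then
\[
|\cS|=\sum_j \frac{n_j(n_j-1)}2\le \frac{n^2}{2q}\le m.
\]
Two total orders have the same trace on $\cS$ iff they agree on each block.
Using $k!\ge(k/e)^k$ and the convexity of $x\log x$, we obtain
\[
|\Tr(\cS)|=\prod_j n_j!\ge\prod_j\Bigl(\frac{n_j}{e}\Bigr)^{n_j}\ge\Bigl(\frac{n}{eq}\Bigr)^n\ge\Bigl(\frac{m}{en}\Bigr)^n.\qedhere
\]
\end{proof}

We now turn to part~\textit{(ii)}.
We first describe the construction by inequalities between real numbers, and then translate it into partial orders.
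Consider the following four conditions on a point $(x,y)\in\R^2$:
\begin{align*}
A&:\ -8<x<-4, & B&:\ x<-5\ \text{ and }\ y>-7,\\
C&:\ -6<y<1, & D&:\ y<-3.
\end{align*}
The \emph{type} of $(x,y)$ is the set of those conditions that it violates.
The point is \emph{regular} if $-9<x<y$, and \emph{irregular} otherwise.

\begin{lemma}\label{lem:plane}
\begin{enumerate}[(a)]
\item Every $J\subseteq\{A,B,C\}$ is the type of a regular point and of an irregular point, both with $y<-3$, with $x\ne y$, and with $x,y\notin\Z$.
\item For every $J\subseteq\{A,B\}$ there is a number $x\notin\Z$ such that, for all $y>-3$, the point $(x,y)$ is regular and its type meets $\{A,B\}$ exactly in~$J$.
\end{enumerate}
\end{lemma}
\begin{proof}
The points in the following table establish~\textit{(a)}.
\[
\begin{array}{c|c|c}
J & \text{regular} & \text{irregular}\\ \hline
\emptyset & (-7.5,\,-5.5) & (-5.2,\,-5.5)\\
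\{A\}     & (-8.5,\,-5.5) & (-9.5,\,-5.5)\\
\{B\}     & (-4.5,\,-3.2) & (-4.5,\,-5.5)\\
\{A,B\}   & (-3.5,\,-3.2) & (-3.5,\,-5.5)\\
\{C\}     & (-7.5,\,-6.5) & (-5.5,\,-6.5)\\
\{A,C\}   & (-8.5,\,-6.5) & (-9.5,\,-6.5)\\
\{B,C\}   & (-7.5,\,-7.2) & (-4.5,\,-6.5)\\
\{A,B,C\} & (-8.5,\,-7.2) & (-3.5,\,-6.5)
\end{array}
\]
For~\textit{(b)}, take $x=-7.5$, $-8.5$, $-4.5$ and $-3.5$ for $J=\emptyset$, $\{A\}$, $\{B\}$ and $\{A,B\}$, respectively.
\end{proof}

Next we couple two points $(x_1,y_1)$ and $(x_2,y_2)$ by means of nine conditions.
For $h\in\{1,2\}$, let $A_h$, $B_h$ and $D_h$ state that $(x_h,y_h)$ satisfies $A$, $B$ and $D$, respectively.
The remaining three conditions are
\begin{align*}
C_h&:\ (x_h,y_h)\text{ satisfies }C,\text{ and }y_{3-h}<2\qquad(h=1,2),\\
E&:\ \text{both points are regular, and }y_1+y_2<0.
\end{align*}
Call the two points \emph{generic} if none of their coordinates is an integer, $x_1\ne y_1$, $x_2\ne y_2$, and $y_1+y_2\ne0$.

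\begin{lemma}\label{lem:nine}
For every subset of these nine conditions, there are two generic points that violate precisely the conditions in that subset.
\end{lemma}
\begin{proof}
Let $J_h\subseteq\{A,B,C,D\}$ record which of $A_h,B_h,C_h,D_h$ are to be violated.
Observe that, as long as $y_1<2$ and $y_2<2$, these eight requirements just say that $(x_h,y_h)$ has type $J_h$ for $h=1,2$.
There are two cases.
\begin{itemize}
\item Suppose that $D\notin J_1\cap J_2$; by symmetry, let $D\notin J_1$.
Choose a regular point $(x_2,y_2)$ of type $J_2$ with $y_2<2$.
If $D\notin J_2$, such a point is given by Lemma~\ref{lem:plane}\textit{(a)}.
If $D\in J_2$, it is given by Lemma~\ref{lem:plane}\textit{(b)}, with $y_2=1.5$ when $C\in J_2$ and $y_2=0.5$ otherwise.
Then use Lemma~\ref{lem:plane}\textit{(a)} to choose $(x_1,y_1)$ of type $J_1$, regular if $E$ is to hold and irregular if $E$ is to fail.
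Since $y_1<-3$, we have $y_1+y_2<0$, so $E$ holds iff $(x_1,y_1)$ is regular.
\item Suppose that $D\in J_1\cap J_2$.
Choose $x_h$ by applying Lemma~\ref{lem:plane}\textit{(b)} to $J_h\cap\{A,B\}$.
For all $y_1,y_2>-3$, both points are then regular, and $A_h$, $B_h$ and $D_h$ behave as required.
Choose $(y_1,y_2)$ from the following table, according to which of $C_1$, $C_2$ and $E$ are to fail.
\[
\begin{array}{c|c|c}
\text{failing among }C_1,C_2 & E\text{ holds} & E\text{ fails}\\ \hline
\text{neither} & (-0.5,\,-0.5) & (0.5,\,0.5)\\
C_1\text{ only} & (1.5,\,-2.5) & (1.5,\,0.5)\\
C_2\text{ only} & (-2.5,\,1.5) & (0.5,\,1.5)\\
\text{both} & (2.2,\,-2.5) & (1.5,\,1.5)
\end{array}
\]
For the entry $(2.2,-2.5)$, condition $C_1$ fails because $y_1>1$, and $C_2$ fails because $y_1>2$.
In every other entry both coordinates lie between $-3$ and $2$, so that $C_h$ fails iff $y_h>1$.
\end{itemize}
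In both cases the chosen points are generic.
\end{proof}

\begin{corollary}\label{cor:lower}
If $k\ge1$ and $n\ge4k+18$, then $\delta_T(n)\ge9k$.
\end{corollary}
\begin{proof}
Choose in $[n]$ eighteen reference elements $p_j$, for $j\in\{\pm1,\dots,\pm9\}$, and $k$ disjoint groups of four further elements.
With each group $\{u_1,v_1,u_2,v_2\}$ associate the following nine partial orders, each of which consists of one chain or of two disjoint chains:
\begin{align*}
A_1&:\ p_{-8}\prec u_1\prec p_{-4}, &
A_2&:\ p_4\prec u_2\prec p_8,\\
B_1&:\ u_1\prec p_{-5},\quad p_{-7}\prec v_1, &
B_2&:\ p_5\prec u_2,\quad v_2\prec p_7,\\
C_1&:\ p_{-6}\prec v_1\prec p_1,\quad p_{-2}\prec v_2, &
C_2&:\ p_{-1}\prec v_2\prec p_6,\quad v_1\prec p_2,\\
D_1&:\ v_1\prec p_{-3}, &
D_2&:\ p_3\prec v_2,
\end{align*}
and
\[
E:\ p_{-9}\prec u_1\prec v_1\prec v_2\prec u_2\prec p_9.
\]
Place each $p_j$ at the point $j$ of the real line, and place $u_1,v_1,u_2,v_2$ at $x_1,y_1,-x_2,-y_2$, respectively.
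The relations listed for each order then turn into the inequalities of the condition with the same name.

Given any subfamily of these $9k$ orders, apply Lemma~\ref{lem:nine} to each group separately, and place any unused elements of $[n]$ anywhere.
Order $[n]$ from left to right, breaking ties arbitrarily.
By genericity, no tie occurs between two consecutive elements of a listed chain.
Hence this total order extends one of the $9k$ orders iff the corresponding condition holds, and its trace is the given subfamily.
\end{proof}

Taking $k=\lfloor(n-18)/4\rfloor$ gives part~\textit{(ii)}, so all of Theorem~\ref{thm:total} is now established.

\begin{remark}
Shattered families on disjoint ground sets can be combined by concatenating total orders, so $\delta_T(n+n')\ge\delta_T(n)+\delta_T(n')$.
By Fekete's lemma and Theorem~\ref{thm:total}, the ratio $\delta_T(n)/n$ therefore converges to a limit between $9/4$ and $4.35$.
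We have not determined this limit.
\end{remark}

\section{Families Shattered by Partial Orders}\label{sec:partial}
The family that proves Theorem~\ref{thm:partial} is made of two kinds of orders, for which compatibility is easy to describe.
For distinct $a,b,c\in[n]$ let
\[
K(a,b,c):=\{(a,b),(b,c),(a,c)\}
\qquad\text{and}\qquad
M(a):=\{(a,w):w\in[n]\setminus\{a\}\}.
\]
Thus $K(a,b,c)$ is a three-element chain, and $M(a)$ puts $a$ below all other elements.

\begin{lemma}\label{lem:tests}
Let $Q$ be a partial order on $[n]$.
\begin{enumerate}[(a)]
\item $Q$ is incompatible with $K(a,b,c)$ iff it contains $(b,a)$, $(c,b)$ or $(c,a)$.
\item $Q$ is incompatible with $M(a)$ iff $a$ is not a minimal element of~$Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts the stated condition creates a directed cycle of length two, and so implies incompatibility.

For the converse in~\textit{(a)}, take a shortest directed cycle in $Q\cup K(a,b,c)$.
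As $Q$ is a partial order, no two consecutive arcs of this cycle lie in~$Q$.
Every vertex of the cycle is therefore incident with an arc of $K(a,b,c)$, and so belongs to $\{a,b,c\}$.
Some arc of the cycle must run backwards in the sequence $a,b,c$, and that arc lies in~$Q$.

For the converse in~\textit{(b)}, suppose that $a$ is minimal in~$Q$.
Then $Q$ has a linear extension that starts with $a$, and this extension also contains~$M(a)$.
\end{proof}

Partition $[n]$ into sets $X$ and $Y$ with $|X|\ge1$ and $|Y|\ge2$.
Fix an element $x_0\in X$ and a permutation $\sigma$ of $Y$ without fixed points, and let
\[
\cS_{X,Y}:=\{K(y,x,\sigma(y)):x\in X,\ y\in Y\}\ \cup\ \{M(x):x\in X\setminus\{x_0\}\}.
\]
The listed orders are pairwise distinct, so $|\cS_{X,Y}|=|X||Y|+|X|-1$.

\begin{lemma}\label{lem:three}
The family $\cS_{X,Y}$ is shattered by partial orders.
\end{lemma}
\begin{proof}
Let $\cI\subseteq\cS_{X,Y}$.
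Split $X$ into an upper part $U:=\{x\in X:M(x)\in\cI\}$ and a lower part $L:=X\setminus U$; note that $x_0\in L$.
Let $Q$ consist of the following pairs:
\begin{enumerate}[(1)]
\item $(x,y)$, for all $x\in L$ and $y\in Y$ such that $K(y,x,\sigma(y))\in\cI$;
\item $(\sigma(y),x)$, for all $x\in U$ and $y\in Y$ such that $K(y,x,\sigma(y))\in\cI$;
\item $(x,x')$, for all $x\in L$ and $x'\in U$.
\end{enumerate}
Each of these pairs leads from an earlier to a later set in the sequence $L,Y,U$.
Two consecutive pairs therefore lead from $L$ to $U$, and (3) shows that $Q$ is transitive.
Hence $Q$ is a partial order, and $Y$ is an antichain in it.
We compute its trace with Lemma~\ref{lem:tests}.
\begin{itemize}
\item Every element of $L$ is minimal in $Q$, whereas every element of $U$ lies above~$x_0$.
So $Q$ is incompatible with $M(x)$ iff $x\in U$, that is, iff $M(x)\in\cI$.
\item Let $x\in L$ and $y\in Y$.
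Neither $(\sigma(y),x)$ nor $(\sigma(y),y)$ is in~$Q$.
So $Q$ is incompatible with $K(y,x,\sigma(y))$ iff $(x,y)\in Q$.
By~(1), this happens iff $K(y,x,\sigma(y))\in\cI$.
\item Let $x\in U$ and $y\in Y$.
Neither $(x,y)$ nor $(\sigma(y),y)$ is in~$Q$.
So $Q$ is incompatible with $K(y,x,\sigma(y))$ iff $(\sigma(y),x)\in Q$.
By~(2) and the injectivity of $\sigma$, this happens iff $K(y,x,\sigma(y))\in\cI$.
\end{itemize}
The trace of $Q$ on $\cS_{X,Y}$ is thus~$\cI$.
\end{proof}

For $n\ge4$ we may take $|X|=\lceil n/2\rceil$ and $|Y|=\lfloor n/2\rfloor$, which gives part~\textit{(i)} of Theorem~\ref{thm:partial} and the lower bound in part~\textit{(ii)}:
\begin{corollary}\label{cor:partial}
For every $n\ge4$,
\[
\delta_P(n)\ge\lfloor n^2/4\rfloor+\lceil n/2\rceil-1\ge n^2/4+n/2-1.
\]
\end{corollary}

For the upper bound, let $N(n)$ be the number of partial orders on $[n]$.
Kleitman and Rothschild~\cite{KR} proved that
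\[
\log_2N(n)=\frac{n^2}{4}+\frac{3n}{2}+O(\log n).
\]
Different subfamilies of a shattered family are the traces of different partial orders, so $2^{\delta_P(n)}\le N(n)$.
This finishes the proof of Theorem~\ref{thm:partial}.

\begin{remark}
Corollary~\ref{cor:partial} gives $\delta_P(4)\ge5$, $\delta_P(5)\ge8$ and $\delta_P(6)\ge11$, against the conjectured values $4$, $6$ and~$9$.
Theorem~\ref{thm:partial} places every limit point of $(\delta_P(n)-n^2/4)/n$ between $1/2$ and $3/2$.
Whether this ratio converges, and to what value, remains open.
\end{remark}

\end{document}
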